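\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{subsection}

\newcommand{\np}{\medskip\noindent}
\newcommand{\bpoint}[1]{\par\vspace{3mm}\refstepcounter{subsection}\noindent{\bf\thesubsection. #1.} }
\newcommand{\tpoint}[1]{\par\vspace{3mm}\refstepcounter{equation}\noindent{\em #1} (\theequation) --- }
\newcommand{\bpf}{\par\medskip\noindent{\em Proof.} }
\newcommand{\epf}{\qed\par\medskip}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\mb}{\overline{\mu}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\pagestyle{plain}
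\title{A short proof of the reduction rule for Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group in characteristic zero. Roth's reduction theorem
identifies the invariants in a tensor product of irreducible $G$-modules, when the
highest weights lie on a regular face of the Littlewood-Richardson cone, with
invariants for a group $\Gb$ of lower rank. We prove the theorem by writing down
the inverse of the restriction map. The formula defines a rational function
because certain Schubert varieties meet in a single point, and a one-line estimate
shows that this function has no poles. The proof needs no Lie algebra cohomology,
no normality of Schubert varieties, and no local coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\np
The subject of this note is Roth's reduction theorem \cite[(3.1.1)]{Ro}, which
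replaces certain tensor product multiplicities for a semisimple group $G$ by
multiplicities for a smaller group. We give a short proof of the theorem in its
full form.

\np
The data are a set $I$ of simple roots and Weyl group elements $w_1,\ldots,w_k,w$
whose Schubert classes have intersection number one (see \S\ref{sec:data}). Let $P$
be the parabolic subgroup given by $I$, and $\Gb$ its semisimple part. Take dominant
weights $\mu_1,\ldots,\mu_k,\mu$ with $\sum w_i^{-1}\mu_i-w^{-1}\mu$ in the rational
span of $I$, and write $\mb_i$ and $\mb$ for the restrictions of $w_i^{-1}\mu_i$ and
$w^{-1}\mu$ to $\Gb$. The theorem asserts that restricting sections to a product of
flag varieties of $\Gb$ gives an isomorphism
$$(V_{\mu_1}\otimes\cdots\otimes V_{\mu_k}\otimes V_\mu^*)^G
\stackrel{\sim}{\longrightarrow}
(V_{\mb_1}\otimes\cdots\otimes V_{\mb_k}\otimes V_{\mb}^*)^{\Gb}.$$
By \cite{Re1}, every regular face of the Littlewood-Richardson cone comes from such
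data.

\np
The difficulty lies in surjectivity. We regard the two sides as spaces of invariant
linear forms, on a representation $V$ of $G^{k+1}$ and on a subspace $\Vb$ generated
by an extremal vector $u$. A $\Gb$-invariant form $\phi$ on $\Vb$, extended by zero to
the weight spaces lying above $\Vb$, is $P$-invariant. A general $x\in G^{k+1}$ moves
the Schubert varieties so that they meet in one point $gP$, and the $G$-invariant
extension $\Phi$ of $\phi$ is given by
$$\Phi(xu)=\phi(g^{-1}xu).$$
The representative $g$ can be taken in a maximal compact subgroup, so the right-hand
side is at most a constant times $\|xu\|$ in absolute value. It is therefore regular
in $x$, and by the Borel-Weil theorem it is linear in $xu$.

\np
In type $A$ the rule is due to Derksen and Weyman \cite{DW} and to King, Tollu, and
Toumazet \cite{KTT}. Roth's proof for all types passes to $B$-invariant sections on a
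product of Schubert varieties. It then uses vector fields on the open cell, the
weights of an ideal sheaf, and a vanishing result in Lie algebra cohomology. The
shortest earlier proof known to us, and the closest to ours, is that of Ressayre
\cite{Re2}, who treats general branching problems. He extends an invariant section
over a Bia{\l}ynicki-Birula cell by a lemma of \cite{Re1}. To extend it to the closure
of the cell he invokes the normality of Schubert varieties and computes, in a
coordinate chart, its order along each boundary divisor. In the proof below the
boundary is never examined, because a linear form is already defined there. For
related results see Brion \cite{Br} on moment polytopes, Schuster \cite{Sc} on
conformal blocks, and Besson, Jeralds, and Kiers \cite{BJK} on Demazure modules.

\np
The same formula gives information when the intersection number is any $d\geq1$: the
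multiplicity for $\Gb$ lies between the multiplicities for $G$ at the given weights
and at $d$ times those weights (Corollary \ref{cor:d}). The lower bound is Roth's. We
have not seen the upper bound elsewhere.

\np
{\bf Acknowledgements.} Several ideas used here are borrowed. Inverting restriction by
means of the unique intersection point is the starting point of both \cite{Ro} and
\cite{Re2}. The proof of injectivity is a linear version of the usual argument for
Horn-type inequalities \cite{BS,BK,Re1}. Extending an invariant section by showing it
to be bounded is a device from the work of Guillemin and Sternberg \cite{GS} and of
Sjamaar \cite{Sj} on quantization and reduction. What this note adds is the use of
linear forms in place of sections on Schubert varieties, which gives the formula above
and makes its boundedness evident.

\section{Preliminary material}

\bpoint{Notation and conventions}\label{sec:notation}
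Let $G$ be a connected semisimple group, with Borel subgroup $B$, maximal torus
$T\subset B$, Weyl group $\W$, and longest element $w_0$. We may assume that $G$ is
simply connected. As in \cite{Ro} we work over $\CC$; other algebraically closed
fields of characteristic zero are covered in \S\ref{sec:fields}. A property holds for
{\em general} $x$ if it holds on a dense Zariski-open set.

\np
We write $V_\lambda$ for the irreducible module of highest weight $\lambda$, and
$\Lb_\lambda$ for the equivariant line bundle on $X:=G/B$ whose fibre at $B/B$ has
weight $-\lambda$. For $v\in\W$, let $X_v$ be the closure of $BvB/B$, and let
$\Omega_v:=X_{w_0v}$.

\np
Fix a set $I$ of simple roots, and let $P\supseteq B$ be the corresponding parabolic
subgroup. Then $P=G_IN$, where $N$ is the unipotent radical and $G_I\supseteq T$ is the
Levi factor. Further $G_I=\Gb A$, where $\Gb$ is the derived group and $A$ the
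connected centre of $G_I$. A character of $T$ lying in $\Span_\QQ I$ is trivial on $A$.
Set $\Bb:=\Gb\cap B$ and $\Xb:=\Gb/\Bb$.

\np
Write a weight as a rational combination of simple roots, and call the sum of the
coefficients of the simple roots outside $I$ its {\em degree}. The roots of $G_I$ have
degree zero, and those of $N$ have positive degree.

\bpoint{The embedding $\psi$}\label{sec:data}
Fix $w_1,\ldots,w_k,w\in\W$, each the shortest element of its coset in $\W/\W_P$, with
$\ell(w)=\sum\ell(w_i)$. Their intersection number on $X$ is
$$d:=[\Omega_{w_1}]\cdots[\Omega_{w_k}]\cdot[X_w].$$
Let $\Gh:=G^{k+1}$, and regard $G$ and its subgroups as diagonally embedded in $\Gh$.
Put $v_i:=w_i^{-1}w_0$ for $i\leq k$ and $v_{k+1}:=w^{-1}$. The point
$p:=(v_1B,\ldots,v_{k+1}B)$ of $X^{k+1}$ has stabilizer $B_p:=\prod v_iBv_i^{-1}$ in
$\Gh$.

\np
By minimality, each $w_i$ and $w$ sends the positive roots of $\Gb$ to positive roots.
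Hence $\Gb\cap v_iBv_i^{-1}$ is the Borel subgroup opposite to $\Bb$ for $i\leq k$, and
is $\Bb$ for $i=k+1$. There is thus a unique $\Gb^{k+1}$-equivariant embedding
$\psi\colon\Xb^{k+1}\to X^{k+1}$ whose image is the orbit of $p$. This is the map
$\psi$ of \cite{Ro}.

\bpoint{The Borel-Weil theorem}
We use the theorem in the following standard form (see \cite[II.2 and II.5]{Ja}).

\tpoint{Theorem}\label{thm:BW}
Let $H$ be a connected reductive group, $V$ an irreducible $H$-module, and $u\in V$ an
eigenvector of a Borel subgroup $B_H$, with character $\chi$. Sending $\Phi\in V^*$ to
the function $x\mapsto\Phi(xu)$ is an $H$-equivariant isomorphism from $V^*$ onto
$$\{F\in\CC[H] \mid F(xb)=\chi(b)F(x)\ \text{for all}\ x\in H,\ b\in B_H\}.$$

\np
These functions are, by definition, the sections of the equivariant line bundle on
$H/B_H$ whose fibre at the base point has character $\chi^{-1}$.

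\bpoint{Schubert varieties}
Set $\Sigma:=P^{k+1}B_p\subseteq\Gh$. This is an orbit of the connected group
$P^{k+1}\times B_p$, and so is irreducible and locally closed. The next lemma restates
the meaning of $d$. It rests on Kleiman's theorem \cite{Kl} that, in characteristic
zero, general translates of smooth locally closed subvarieties of a homogeneous variety
meet transversally.

\tpoint{Lemma}\label{lem:count}
For general $x\in\Gh$ there are exactly $d$ cosets $gP\in G/P$ with $g^{-1}x\in\Sigma$.

\bpf
Let $C_i$ be the Schubert cell $Bv_i^{-1}P/P$. The condition
$g^{-1}x_i\in Pv_iBv_i^{-1}$ says that $gP\in x_iv_iC_i$, so we are counting the points
common to general translates of the $C_i$. Let $\pi\colon X\to G/P$ be the projection.
For $i\leq k$ the element $v_i^{-1}=w_0w_i$ is longest in its coset, so
$\pi^*[\overline{C}_i]=[\Omega_{w_i}]$. Since $v_{k+1}^{-1}=w$ is shortest in its
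coset, $\pi_*[X_w]=[\overline{C}_{k+1}]$. By the projection formula the classes
$[\overline{C}_i]$ have intersection number $d$. By Kleiman's theorem, applied to the
cells making up the $\overline{C}_i$, general translates of the $\overline{C}_i$ meet
only in their open cells, and do so transversally.
\epf

\bpoint{Rational functions}
We recall two standard facts.

\tpoint{Lemma}\label{lem:rational}
Let $Z$ be a smooth irreducible variety.
\begin{itemize}
\item[({\em a})] Let $m\colon Y\to Z$ be a dominant morphism with $Y$ irreducible. If a
regular function $f$ on $Y$ is constant on the general fibres of $m$, then $f=F\circ m$
for a rational function $F$ on $Z$.
\item[({\em b})] Let $F$ be a rational function and $c$ a continuous real function on
$Z$. If $|F(z)|\leq c(z)$ for general $z$, then $F$ is regular.
\end{itemize}

\bpf
({\em a}) The closure of the image of $(m,f)\colon Y\to Z\times\CC$ has a dense open
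subset which projects injectively and dominantly to $Z$. In characteristic zero such a
map is birational, and we take $F$ to be the second coordinate. ({\em b}) If $F$ is not
regular it has a pole along some divisor, and then $|F|$ tends to infinity at a general
point of that divisor.
\epf

\section{Statement and proof of the reduction theorem}
\setcounter{subsection}{1}
\setcounter{equation}{0}

\tpoint{Reduction Theorem}\label{thm:main}
Let $I$ and $w_1,\ldots,w_k,w$ be as in \S\ref{sec:data}, with $d=1$. Let
$\mu_1,\ldots,\mu_k,\mu$ be dominant weights such that
\begin{equation}\label{eqn:face}
\gamma:=\sum_{i=1}^k w_i^{-1}\mu_i-w^{-1}\mu\in\Span_\QQ I,
\end{equation}
and let $\mb_i$ and $\mb$ be the restrictions of $w_i^{-1}\mu_i$ and $w^{-1}\mu$ to
$T\cap\Gb$. Then pullback by $\psi$ of sections of
$\Lb:=\Lb_{-w_0\mu_1}\boxtimes\cdots\boxtimes\Lb_{-w_0\mu_k}\boxtimes\Lb_\mu$ gives an
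isomorphism
$$(V_{\mu_1}\otimes\cdots\otimes V_{\mu_k}\otimes V_\mu^*)^G
\stackrel{\sim}{\longrightarrow}
(V_{\mb_1}\otimes\cdots\otimes V_{\mb_k}\otimes V_{\mb}^*)^{\Gb}.$$
Consequently
$\mult_G(V_\mu,V_{\mu_1}\otimes\cdots\otimes V_{\mu_k})
=\mult_{\Gb}(V_{\mb},V_{\mb_1}\otimes\cdots\otimes V_{\mb_k})$.

\bpf
Steps 1 and 2 are linear algebra. Step 3 proves injectivity and Step 4 surjectivity.

\np
{\bf Step 1.} Consider the irreducible $\Gh$-module
$V:=V_{\mu_1}^*\otimes\cdots\otimes V_{\mu_k}^*\otimes V_\mu$. Let $u\in V$ be an
eigenvector of $B_p$, with character $\chi$. It is a tensor product of extremal vectors
of weights $-w_1^{-1}\mu_1,\ldots,-w_k^{-1}\mu_k,w^{-1}\mu$, and $B_p$ acts on the fibre
of $\Lb$ at $p$ by $\chi^{-1}$. Let $\Vb$ be the span of $\Gb^{k+1}u$. By
\S\ref{sec:data} the first $k$ factors of $u$ are lowest weight vectors for $\Gb$ and the
last is a highest weight vector, so
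$\Vb\cong V_{\mb_1}^*\otimes\cdots\otimes V_{\mb_k}^*\otimes V_{\mb}$.

\np
Theorem \ref{thm:BW} gives $H^0(X^{k+1},\Lb)=V^*$ and
$H^0(\Xb^{k+1},\psi^*\Lb)=\Vb^{\,*}$. Pullback by $\psi$ restricts the function
$x\mapsto\Phi(xu)$ from $\Gh$ to $\Gb^{k+1}$. The map in the theorem is therefore
restriction of linear forms,
$$(V^*)^G\longrightarrow(\Vb^{\,*})^{\Gb}.$$

\np
{\bf Step 2.} Decompose $V$ into weight spaces for the diagonal torus $T$, and let $V_+$
be the sum of those of positive degree. The vector $u$ has weight $-\gamma$, so by
\eqref{eqn:face} all weights of $\Vb$ lie in $\Span_\QQ I$. Thus $\Vb$ lies in degree
zero, and $A$ acts trivially on it. Set
$$M:=\Vb\oplus V_+.$$
The group $G_I^{k+1}$ preserves both summands, and the Lie algebra of $N^{k+1}$ raises
degrees. Hence $M$ is stable under $P^{k+1}$, which gives $\Sigma u\subseteq M$, and $N$
acts trivially on $M/V_+$. Since $P=\Gb AN$, {\em a $\Gb$-invariant form on $\Vb$,
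extended by zero on $V_+$, is a $P$-invariant form on $M$}.

\np
{\bf Step 3.} A form $\Phi\in(V^*)^G$ is $T$-invariant, so it vanishes on $V_+$. If it
also vanishes on $\Vb$, then $\Phi(gyu)=\Phi(yu)=0$ for all $g\in G$ and $y\in\Sigma$. By
Lemma \ref{lem:count} the set $G\Sigma$ is dense in $\Gh$, and so $\Phi=0$.

\np
{\bf Step 4.} Let $\phi\in(\Vb^{\,*})^{\Gb}$, extended to $M$ as in Step 2. Consider the
regular function $(g,y)\mapsto\phi(yu)$ on $G\times\Sigma$ and the multiplication map
$G\times\Sigma\to\Gh$. By Lemma \ref{lem:count} with $d=1$, a general $x\in\Gh$ factors as
$x=gy$, and all its factorizations have the form $(gq^{-1})(qy)$ with $q\in P$. As $\phi$
is $P$-invariant, they all give the same value $\phi(yu)$. By Lemma
\ref{lem:rational}({\em a}) there is a rational function $F$ on $\Gh$ with
\begin{equation}\label{eqn:F}
F(gy)=\phi(yu).
\end{equation}

\np
Let $K$ be a maximal compact subgroup of $G$, and give $V$ a $K$-invariant norm. By the
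Iwasawa decomposition $G=KP$, so we may choose the factorization $x=gy$ with $g\in K$.
For general $x$ we then have
\begin{equation}\label{eqn:bound}
|F(x)|=|\phi(g^{-1}xu)|\leq\|\phi\|\,\|xu\|.
\end{equation}
By Lemma \ref{lem:rational}({\em b}), $F$ is regular on $\Gh$.

\np
Both sides of \eqref{eqn:F} are now regular, so the equation holds on all of
$G\times\Sigma$. It shows that $F(hxb)=\chi(b)F(x)$ for $h\in G$ and $b\in B_p$, first
for $x\in G\Sigma$ and then by density for all $x$. By Theorem \ref{thm:BW},
$F(x)=\Phi(xu)$ for some $\Phi\in(V^*)^G$. Taking $g=1$ and $y\in\Gb^{k+1}$ in
\eqref{eqn:F} gives $\Phi|_{\Vb}=\phi$.
\epf

\np
{\bf Remarks.} The hypotheses are exactly those of \cite[(3.1.1)]{Ro}. In particular the
weights need not be strictly dominant, and no condition on
$\sum w_i^{-1}\cdot0-w^{-1}\cdot0$ is imposed. The assumption $d=1$, as opposed to
$d\geq1$, served only to make $F$ single-valued. For larger $d$ we can multiply the $d$
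values together.

\tpoint{Corollary}\label{cor:d}
Keep the hypotheses of the theorem, but allow any $d\geq1$. Then
$$\mult_G\Big(V_\mu,\bigotimes_{i=1}^kV_{\mu_i}\Big)\leq
\mult_{\Gb}\Big(V_{\mb},\bigotimes_{i=1}^kV_{\mb_i}\Big)\leq
\mult_G\Big(V_{d\mu},\bigotimes_{i=1}^kV_{d\mu_i}\Big).$$

\bpf
Steps 1--3 give the first inequality. For the second, let
$$Y:=\{(x,gP)\in\Gh\times G/P\mid g^{-1}x\in\Sigma\}.$$
This is a bundle over $G/P$ with fibre $\Sigma$, so it is irreducible. By Lemma
\ref{lem:count} the projection $Y\to\Gh$ is a finite \'etale cover of degree $d$ over
some dense open set $U$. For $\phi\in(\Vb^{\,*})^{\Gb}$, Step 2 shows that
$\phi(g^{-1}xu)$ is a regular function on $Y$, nonzero if $\phi\neq0$. Its norm $F_\phi$
is a rational function on $\Gh$, again nonzero if $\phi\neq0$. If $x\in U$ has preimages
$(x,g_1P),\ldots,(x,g_dP)$, then
$$F_\phi(x)=\prod_{j=1}^d\phi(g_j^{-1}xu).$$
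Choosing $g_j\in K$ shows, as in Step 4, that $F_\phi$ is regular. The formula also gives
$F_\phi(hxb)=\chi(b)^dF_\phi(x)$ for $h\in G$ and $b\in B_p$. Thus $F_\phi$ lies in
$S:=H^0(X^{k+1},\Lb^{d})^G$, whose dimension is the multiplicity on the right.

\np
Evaluations at points of $U$ span $S^*$, so the map $\phi\mapsto F_\phi$ is given by
$\dim S$ homogeneous polynomials of degree $d$. Their only common zero is the origin, and
hence $\dim S\geq\dim(\Vb^{\,*})^{\Gb}$.
\epf

\np
The first inequality can be strict: \cite[\S4]{Re2} has an example for
$\operatorname{GL}_6$ with $d=2$ in which the first two multiplicities are $3$ and $4$.

\section{An example}

\bpoint{An $A_2$ to $A_1$ reduction}
Let $G=\operatorname{SL}(E)$, where $E$ has basis $e_1,e_2,e_3$, and let
$I=\{\alpha_2\}$. Then $P$ is the stabilizer of the line $\CC e_1$ and $G/P=\PP^2$. Take
$w_1=w_2=s_1$ and $w=s_2s_1$; here $d=1$ because two lines in the plane meet once. For the
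fundamental weights $\mu_1=\mu_2=\omega_1$ and $\mu=\omega_2$ we find $\gamma=\alpha_2$,
so \eqref{eqn:face} holds. We have
$$V=(E^*)^{\otimes3},\qquad u=e_2^*\otimes e_2^*\otimes e_1^*,\qquad
\Vb=\langle e_2^*,e_3^*\rangle^{\otimes2}\otimes e_1^*,$$
and the $\Gb$-invariant forms on $\Vb$ are the multiples of
$\phi=(e_2\otimes e_3-e_3\otimes e_2)\otimes e_1$.

\np
Write $xu=\xi_1\otimes\xi_2\otimes\xi_3$. The coset $gP$ of Lemma \ref{lem:count} is
determined by $\xi_1(ge_1)=\xi_2(ge_1)=0$, and \eqref{eqn:F} reads
$$F(x)=\xi_3(ge_1)\,\big(\xi_1(ge_2)\xi_2(ge_3)-\xi_1(ge_3)\xi_2(ge_2)\big).$$
This is the expansion of $\det(\xi_i(ge_j))=\det(\xi_i(e_j))$ along its first column, so
$\Phi$ is the $3\times3$ determinant. The point $gP$ is undetermined when $\xi_1$ and
$\xi_2$ are proportional, but $F$ is regular there, as \eqref{eqn:bound} requires.

\section{Further remarks}

\bpoint{Other ground fields}\label{sec:fields}
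With intersection numbers taken in the Chow ring, the proof of the theorem uses the
complex numbers only to show that $F$ is regular. Over any algebraically closed field of
characteristic zero, the completeness of $G/P$ can replace the compactness of $K$, as
follows.

\np
When $d=1$ the projection $Y\to\Gh$ above is birational, so $x\mapsto gP$ is a rational
map from the smooth variety $\Gh$ to the projective variety $G/P$. Such a map is defined
outside a closed set of codimension at least two. Near any point where it is defined it
lifts to a morphism $x\mapsto g(x)\in G$, since $G\to G/P$ is Zariski-locally trivial.
Extend $\phi$ in any way from $M$ to a linear form on $V$. Then
$F(x)=\phi(g(x)^{-1}xu)$ is regular near that point. So $F$ is regular outside
codimension two, and hence everywhere.

\bpoint{Branching coefficients}
The product structure of $\Gh$ plays no role in Steps 2--4, and they apply equally to the
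branching problems of \cite{Re2}. Let $G\subseteq H$ be connected reductive groups. Let
$\tau$ be a one-parameter subgroup of $G$, with centralizers $G^\tau\subseteq H^\tau$ and
associated parabolic subgroups $P\subseteq P_H$. Let $V$ be an irreducible $H$-module, and
$u\in V$ a $\tau$-fixed eigenvector of a Borel subgroup $B_H$ containing the image of
$\tau$. Let $\Vb$ be the span of $H^\tau u$. Suppose that a general $x\in H$ lies in
$gP_HB_H$ for exactly one coset $gP\in G/P$. Grading $V$ by $\tau$ and taking
$\Sigma=P_HB_H$, the same three steps show that restriction
$(V^*)^G\to(\Vb^{\,*})^{G^\tau}$ is an isomorphism.

\end{document}
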